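\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\Db}{\bar D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{\textbf{On $N=2$ supersymmetric Harry Dym hierarchies of
arbitrary order and their bosonic limits}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known transformations of $N=2$ supersymmetric Harry Dym equations
are extended to Lax operators of arbitrary order and to all flows. The
bosonic limit of every hierarchy considered is transformed into two
decoupled $2\times2$ matrix KP hierarchies. If the Lax operator is
symmetric with respect to $D_1D_2$, the fermions can be kept, and we
obtain a superconformal transformation into a hierarchy of KdV type,
together with its inverse. For each $n\ge2$, one of the hierarchies is
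locally equivalent to an $N=2$ super-$W_n$ hierarchy, and its bosonic
limit to two independent Gelfand--Dickey hierarchies.
\end{abstract}

\section{Introduction}

Extended supersymmetry is a source of new classical integrable systems,
because an $N=2$ superfield has two bosonic components. Reciprocal
transformations often show that such systems are related to familiar
ones. For supersymmetric Harry Dym (HD) equations, these
transformations have so far been found for one Lax operator at a time.

Let $\p=\p_x$ and $D_i=\p_{\theta_i}+\theta_i\p$, $i=1,2$. Brunelli,
Das and Popowicz \cite{BDP} obtained two $N=2$ HD equations from the
Lax operators
\begin{equation}\label{L12}
L_1=\tfrac12\left(D_1u^2D_1+D_2u^2D_2\right)\p,\qquad
L_2=\mathrm i\,uD_1D_2 ,
\end{equation}
where $u$ is an even superfield. Sakovich \cite{Sak} transformed their
bosonic limits into two decoupled KdV equations and into a member of
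Kupershmidt's modified dispersive water waves hierarchy, respectively.
Tian and Liu \cite{TL} kept the fermions and related \eqref{L12}, by
superconformal transformations, to the Lax operators of two $N=2$ KdV
equations \cite{LM}. They wrote the relation between the time
derivatives for a general flow and worked it out for the flows of
orders two and three. Two more operators,
\begin{equation}\label{L34}
L_3=-u^{1/2}\p^{-1}D_1D_2u^{1/2}D_1D_2,\qquad
L_4=-u_1D_1D_2u_2D_1D_2 ,
\end{equation}
were introduced in \cite{TPL} and \cite{DP}. The first corresponds to
the third $N=2$ KdV equation \cite{Pop}. The second has a
four-component bosonic limit, which was reduced in \cite{DP} to three
coupled mKdV equations after one field had been set to zero.

Here we place these four operators in hierarchies of arbitrary order,
constructed in Section~\ref{s2}, and transform all flows at once. In
Section~\ref{s3}, every bosonic limit is transformed into two decoupled
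matrix KP hierarchies. In Section~\ref{s4}, the symmetric hierarchies,
which include those of $L_1$, $L_2$ and $L_3$, are transformed with
their fermions, in both directions. In Section~\ref{s5}, we identify
completely an infinite series of hierarchies whose first member is that
of $L_1$. Section~\ref{s6} summarizes the results.

Our model is the theory of the classical HD hierarchies and their
reciprocal links, due to Konopelchenko, Oevel and Rogers \cite{KO,OR}.
The superconformal change of variables and the gauge factor $u^{1/2}$
are those used for the individual operators in \cite{TL,TPL}. The
calculus of chirality preserving operators is that of Delduc and Gallot
\cite{DG}. On the KdV side, bosonic limits of $N=2$ hierarchies were
related to pairs of scalar hierarchies in \cite{BKS} and to the
two-component KP hierarchy in \cite{Pop2}.

\section{Constructing the hierarchies}\label{s2}

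Everything below is local. Superfields are smooth, take values in a
complex Grassmann algebra and depend on finitely many times.
Juxtaposition means composition of operators, while $(Df)$ is the
result of applying $D$ to $f$. Put
\[
D=\tfrac12(D_1-\mathrm iD_2),\quad \Db=\tfrac12(D_1+\mathrm iD_2),\quad
H=D\Db-\Db D=\mathrm iD_1D_2,\quad \sigma=H\p^{-1}.
\]
Then $D^2=\Db^2=0$, $D\Db+\Db D=\p$, $\sigma^2=1$ and, for even $f$,
\begin{gather}
\sigma D=-D\sigma=D,\qquad \Db\sigma=-\sigma\Db=\Db,\label{sig}\\
Hf=fH+2(Df)\Db-2(\Db f)D+(Hf).\label{Hf}
\end{gather}

We work with even pseudodifferential operators
\begin{equation}\label{P}
P=\sum_{j\le m}\left(a_j+\beta_jD+\bar\beta_j\Db+b_jH\right)\p^j .
\end{equation}
We give $\p$ the order $1$ and $D$, $\Db$ the order $\frac12$, and
write $\cO(r)$ for operators of order at most $r$. Modulo lower orders,
$f\p^r$ commutes with everything, and any two operators of integer
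order commute. The adjoint is defined by $f^*=f$, $D^*=-D$,
$\Db^*=-\Db$ and $(PQ)^*=(-1)^{|P||Q|}Q^*P^*$. Thus $H^*=H$ and
$\sigma^*=-\sigma$.

The terms of \eqref{P} with $j\ge0$ form the differential part $P_+$.
The rest, $P_-$, has the form $b\sigma+\cO(-\frac12)$, and we call such
operators negative. The projection used in \cite{BDP} can be written as
\[
P_{\ge2}=(PH^{-1})_+H,\qquad P-P_{\ge2}=h\p+\cO(\tfrac12).
\]
Both splittings are decompositions into two Lie subalgebras. For the
operators $h\p+\cO(\frac12)$, this holds because each is a vector field
plus $\cO(0)$, and the commutator of a vector field with $\cO(0)$ is
$\cO(\frac12)$.

For an even superfield $h$, put
\[
X_h=Dh\Db+\Db hD=h\p+(Dh)\Db+(\Db h)D,\qquad Y_h=X_h-\tfrac12h_x .
\]
The contact vector field $X_h$ is skew-adjoint and commutes with
$\sigma$. Also,
\begin{equation}\label{XD}
[X_h,D]=-(D\Db h)D,\qquad [X_h,\Db]=-(\Db Dh)\Db ,
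\end{equation}
so commutation with $X_h$ does not raise the order. The next identity
connects the two splittings.

\begin{lemma}\label{l1}
Let $K=H+J$, where $J$ is an even superfield, and let $M^*K=-KM$. If
$(MK^{-1})_-=h\sigma+\cO(-\frac12)$, then
\begin{equation}\label{key}
M_+=(MK^{-1})_+K+Y_h .
\end{equation}
\end{lemma}

Indeed, $C=MK^{-1}$ is skew-adjoint, and hence so is the operator
$C_--\frac12(h\sigma+\sigma h)$ of order at most $-\frac12$. The terms
$\beta D\p^{-1}$, $\bar\beta\Db\p^{-1}$ and $b\sigma\p^{-1}$ are
self-adjoint modulo lower orders. This operator is therefore
$c\p^{-1}+\cO(-\frac32)$, and its product with $H$ is negative. By
\eqref{Hf},
\[
\tfrac12(h\sigma+\sigma h)=h\sigma+\bigl((Dh)\Db-(\Db h)D
+\tfrac12(Hh)-\tfrac12h_x\sigma\bigr)\p^{-1}+\cO(-\tfrac32).
\]
By \eqref{sig}, the product of this with $H$ is $Y_h$ plus a negative
operator. Since $C_-J$ is negative, $(C_-K)_+=Y_h$, which proves
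\eqref{key}.

Now consider a Lax operator of order $n\ge1$ and type $\nu\in\{0,1\}$,
\begin{equation}\label{L}
L=AH=u^n\sigma^\nu\p^n+\cO(n-\tfrac12),
\end{equation}
with invertible $u$. We call it \emph{symmetric} if
$A^*=(-1)^{n+\nu}A$. For $\nu=0$ we admit every $L$, and for $\nu=1$
only symmetric ones.

The equation $\Lambda^{2n}=L^2$ has a unique solution
$\Lambda=u\p+\cO(\frac12)$. It is found order by order, since each new
term enters with the factor $2n(u\p)^{2n-1}$. For the same reason,
every derivation that annihilates $L$ annihilates $\Lambda$. Hence
$\Sigma=L\Lambda^{-n}=\sigma^\nu+\cO(-\frac12)$ commutes with $\Lambda$
and $\Sigma^2=1$; for $\nu=0$ this forces $\Sigma=1$. The HD hierarchy
of $L$ is
\begin{equation}\label{HD}
L_{t_k}=[B_k,L],\qquad B_k=(M_k)_{\ge2},\qquad
M_k=\Lambda^k\Sigma^{k-1}.
\end{equation}
In a symmetric hierarchy of type $0$, only odd $k$ are used. We write
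$\p_k=\p/\p t_k$ and $N_k=M_k-B_k=h_k\p+\cO(\frac12)$. We allow $k=1$,
with $B_1=0$, $\p_1=0$ and $h_1=u$.

Let us check that these flows are well defined and commute. First, let
$L$ be symmetric. The anti-involution $P\mapsto H^{-1}P^*H$ sends $L$
to $(-1)^{n+\nu}L$. By uniqueness it sends $\Lambda$ to $-\Lambda$, and
hence $M_k$ to $-M_k$. Thus $M_kH^{-1}$ is skew-adjoint, and
Lemma~\ref{l1} gives
\begin{equation}\label{sym}
B_k^*H=-HB_k,\qquad (M_k)_+=B_k+Y_{h_k},\qquad N_k=X_{h_k}+\cO(0).
\end{equation}
It follows that $A_{t_k}=B_kA+AB_k^*$, so the symmetry is preserved.

Second, $L_{t_k}=[\Lambda^n,N_k]\Sigma+\Lambda^n[\Sigma,N_k]$. Since
$[\Lambda,N_k]=f\p+\cO(\frac12)$ for some $f$, the first term is a
function times $\sigma^\nu\p^n$, plus $\cO(n-\frac12)$. The second term
vanishes for $\nu=0$ and is $\cO(n-\frac12)$ for $\nu=1$, by
\eqref{sym}. So the form \eqref{L} is preserved.

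Third, $\p_jM_k=[B_j,M_k]$ and $[M_j,M_k]=0$ imply
$\p_jM_k-\p_kM_j=[B_j,B_k]-[N_j,N_k]$. Projection to the two
subalgebras gives
\begin{equation}\label{zc}
\p_jB_k-\p_kB_j=[B_j,B_k],\qquad [\p_j+N_j,\p_k+N_k]=0 .
\end{equation}
The first relation shows that the flows commute.

The following reductions have finitely many superfields.

(a) \emph{$A$ is differential}, symmetric or not. This is preserved
because $B_k=CH$ with $C$ differential, and $A_{t_k}=CHA-AHC$. Examples
are $L_1$, $L_2=uH$ and $L_4=u_1Hu_2H$. For $\nu=0$ and $n\ge2$, the
general operator of this kind contains $4(n-1)$ superfields.

(b) \emph{$A=A_0+\phi\sigma\phi$}, where $A_0$ is differential and
skew-adjoint and $\phi$ is even. By \eqref{sig},
$B_k\phi\sigma-(B_k\phi)\sigma$ is differential. Therefore
$A_{t_k}=B_kA+AB_k^*$ preserves this form, with
$\phi_{t_k}=(B_k\phi)$. The case $n=1$, $A_0=0$ is $L_3$.

(c) The \emph{chiral} reduction, which is treated in Section~\ref{s5}.

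\section{Transforming the bosonic limits}\label{s3}

In the bosonic limit, all fermionic components of the coefficients
vanish. Equivalently, the operators commute with the reflection
$\theta_i\mapsto-\theta_i$, a property preserved by \eqref{HD}. Let a
vertical bar denote the value at $\theta_1=\theta_2=0$. A bosonic
operator $P$ acts separately on the two columns
\[
\begin{pmatrix}(D\Db\Phi)|\\(\Db D\Phi)|\end{pmatrix},\qquad
\begin{pmatrix}(\Db\Phi)|\\(D\Phi)|\end{pmatrix}
\]
of components of a superfield $\Phi$, where $\Phi|$ is expressed as
$\p^{-1}$ of the sum of the entries of the first column. This defines
two $2\times2$ matrix pseudodifferential operators $P^{\rm e}$ and
$P^{\rm o}$. The map $P\mapsto(P^{\rm e},P^{\rm o})$ is an injective
homomorphism.

\begin{theorem}\label{t1}
For a bosonic solution of any hierarchy \eqref{HD}, the form
\begin{equation}\label{dy}
dy=(u|)^{-1}\Bigl(dx-\sum_{k\ge2}h_k|\,dt_k\Bigr)
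\end{equation}
is closed. There are invertible matrix functions $G^{\rm e}$ and
$G^{\rm o}$ such that each of the two operators
$\hat L=(G^{\rm e})^{-1}L^{\rm e}G^{\rm e}$ and
$\hat L=(G^{\rm o})^{-1}L^{\rm o}G^{\rm o}$ satisfies, in the variables
$(y,t)$, the matrix KP equations
\begin{equation}\label{KP}
\hat L_{t_k}=\bigl[(\hat\Lambda^k\hat\Sigma^{k-1})_+,\hat L\bigr],
\qquad \hat L=\hat\Lambda^n\hat\Sigma .
\end{equation}
Here $\hat\Lambda=\p_y+O(\p_y^{-1})$,
$\hat\Sigma=\sigma_3^\nu+O(\p_y^{-1})$ and
$\sigma_3=\operatorname{diag}(1,-1)$. If $A$ is differential, so are
both $\hat L$, and \eqref{KP} is a matrix Gelfand--Dickey hierarchy.
\end{theorem}

The proof has three steps. First, we find the images of the terms of
\eqref{P}. In both blocks, $\p\mapsto\p$ and $H\mapsto\sigma_3\p$. For
an even superfield $f$ and for $V=\beta D+\bar\beta\Db$, the Leibniz
rule gives
\begin{equation}\label{rep}
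\begin{aligned}
f^{\rm e}&=f|+\begin{pmatrix}(D\Db f)|\\(\Db Df)|\end{pmatrix}
\p^{-1}\begin{pmatrix}1&1\end{pmatrix}, &
f^{\rm o}&=f|,\\
V^{\rm e}&=\begin{pmatrix}(\Db\bar\beta)|&-(D\beta)|\\
-(\Db\bar\beta)|&(D\beta)|\end{pmatrix}, &
V^{\rm o}&=\begin{pmatrix}(\Db\bar\beta)|&(\Db\beta)|\\
(D\bar\beta)|&(D\beta)|\end{pmatrix}.
\end{aligned}
\end{equation}
Thus the blocks of $\cO(r)$ have order at most $r$. A differential
operator without a free term has differential blocks; this applies to
$B_k$, and to $L$ if $A$ is differential. Fix either block and omit its
superscript. Then
\[
N_k=h_k|\,\p+\Delta_k+O(\p^{-1}),\qquad
\p_k-B_k=\nabla_k-(M_k)_+ ,
\]
where $\Delta_k$ is a matrix function, $+$ now denotes the differential
part of a matrix operator, and $\nabla_k=\p_k+h_k|\,\p+\Delta_k$.

Second, we make the reciprocal transformation. Since $h_k|$ is a
scalar, the commutator of $h_k|\,\p+\Delta_k$ with $O(\p^{-1})$ is
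$O(\p^{-1})$. The differential part of the second relation \eqref{zc}
is therefore $[\nabla_j,\nabla_k]=0$, for all $j,k\ge1$. In particular,
the vector fields $u|\,\p$ and $\p_k+h_k|\,\p$ commute. Hence
\eqref{dy} is closed, and they are the partial derivatives in the
variables $(y,t)$. This change of variables preserves differential
parts.

Third, the linear equations $(\nabla_kG)=0$, $k\ge1$, are compatible.
Take the solution equal to the unit matrix at one point. Conjugation by
$G$ turns $\nabla_k$ into the new partial derivatives. So
$[\p_k-B_k,L]=0$ becomes \eqref{KP}, and $\Lambda_+=\nabla_1$ becomes
$\p_y$. The derivatives of $\hat\Sigma$ with respect to $y$ and $t_k$
equal $[\hat\Sigma,(\hat M_k)_-]=O(\p_y^{-1})$, with $k=1$ for $y$. Its
leading coefficient $G^{-1}\sigma_3^\nu G$ is thus constant and equal
to $\sigma_3^\nu$. The theorem is proved, and we see that $G$ is
diagonal when $\nu=1$.

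For $L_2=uH$, put $a=(D\Db u)|$ and $b=(\Db Du)|$. By \eqref{rep},
$L^{\rm o}=\sigma_3\p_y$ and
\[
L^{\rm e}=\sigma_3\p_y+\begin{pmatrix}a&-a\\b&-b\end{pmatrix},\qquad
\hat L^{\rm e}=\sigma_3\p_y+
\begin{pmatrix}0&-ae^{\omega}\\be^{-\omega}&0\end{pmatrix},\qquad
\omega_y=a-b .
\]
The whole bosonic hierarchy of $L_2$ therefore goes into the AKNS
hierarchy. In the notation of \cite{Sak}, we have
$u^{-2}=w_0+\theta_2\theta_1w_1$, $f=(u|)_x$ and $g=(u|)^3w_1$. Then
$f=a+b$ and $g=2\mathrm i(a-b)$, so $a$ and $b$ are the variables of
the symmetrically coupled mKdV system found there. (The constant $c_2$
in the arXiv version of \cite{Sak} should be $\pm2\mathrm i$.)

For $L_4$, the block $L^{\rm o}=u_1|\,\p\,u_2|\,\p$ is scalar, and
$\hat L^{\rm e}=\p_y^2+U$ with a $2\times2$ matrix $U$. The
four-component system of \cite{DP}, with no field set to zero, thus
goes into the KdV equation and the matrix KdV equation
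$4U_{t_3}=U_{yyy}+3(U^2)_y$.

\section{Transforming the symmetric hierarchies}\label{s4}

We now keep the fermions. A superconformal change of variables has the
form
\begin{equation}\label{sc}
D'=\alpha D,\qquad \Db'=\bar\alpha\Db,\qquad
(D\alpha)=(\Db\bar\alpha)=0,
\end{equation}
with invertible even $\alpha$ and $\bar\alpha$. Put
$v=\alpha\bar\alpha$ and mark the objects built from $D'$, $\Db'$ by
primes. Then $D'^2=\Db'^2=0$ and, by \eqref{Hf},
\begin{equation}\label{scf}
\p'=X_v,\qquad X'_g=X_{vg},\qquad
v^{1/2}Hv^{1/2}=H'+v^{1/2}(Hv^{1/2}).
\end{equation}
The order of operators is unchanged, so the two algebras of
pseudodifferential operators coincide. The adjoint is unchanged because
$\alpha D=D\alpha$ and $\bar\alpha\Db=\Db\bar\alpha$. The relations
$D\sigma=-D$, $\Db\sigma=\Db$ determine $\sigma$, whence
$\sigma'=\sigma$ (cf.\ \cite{TPL}). Consequently, the projection
$P\mapsto P_+$ is unchanged too. It also commutes with left and right
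multiplication by functions.

\begin{lemma}\label{l2}
Let the vector fields $\delta_k=\p_k+X_{g_k}$, $k\ge2$, commute, and
let an invertible even $v$ satisfy $(\delta_kv)=g_{k,x}v$. Then there
are local coordinates whose covariant derivatives have the form
\eqref{sc} with $\alpha\bar\alpha=v$, and whose time derivatives are
$\p'_k=\delta_k$.
\end{lemma}

To prove this, choose $F$ with $F_x=\ln v$ at $t=0$, and put there
$\alpha=\exp(D\Db F)$, $\bar\alpha=\exp(\Db DF)$. Extend these by
\[
(\delta_k\alpha)=(D\Db g_k)\,\alpha,\qquad
(\delta_k\bar\alpha)=(\Db Dg_k)\,\bar\alpha .
\]
These equations are compatible: by \eqref{XD}, their compatibility
conditions are the Jacobi identities for $\delta_j$, $\delta_k$ and $D$
or $\Db$. Again by \eqref{XD}, the functions $(D\alpha)$,
$(\Db\bar\alpha)$ and $\alpha\bar\alpha/v$ are annihilated by all
$\delta_k$, so they keep their initial values. Moreover, $D'$ and
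$\Db'$ commute with $\delta_k$. The frame $D'$, $\Db'$, $X_v$,
$\delta_k$ thus obeys the standard commutation relations, and the
Frobenius theorem supplies the coordinates.

The target of our transformation is the following hierarchy, written in
the primed variables with $\p'=\p_y$. Its unknowns are an even
superfield $J$ and an operator $A'$ such that
\begin{equation}\label{LK}
K=H'+J,\quad L'=A'K=\sigma^\nu\p_y^n+\cO(n-\tfrac12),\quad
A'^*=(-1)^{n+\nu}A' .
\end{equation}
Build $M'_k$ from $L'$ as in Section~\ref{s2}, with odd $k$ if $\nu=0$.
The equations are
\begin{equation}\label{KdV}
L'_{t_k}=[P_k,L'],\qquad K_{t_k}=-KP_k-P_k^*K,\qquad P_k=(M'_k)_+ .
\end{equation}
As before, $M_k'^*K=-KM'_k$. Lemma~\ref{l1} gives
\begin{equation}\label{PC}
P_k=C_kK+Y'_{g_k},\qquad C_k=(M'_kK^{-1})_+=-C_k^* ,
\end{equation}
for some even $g_k$. The term $C_kK$ drops out of the equation for $K$.
By \eqref{Hf} and \eqref{XD}, that equation reduces to
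\[
J_{t_k}=\tfrac12(H'g_k)_y+(g_kJ)_y+(D'g_k)(\Db'J)+(\Db'g_k)(D'J).
\]

\begin{theorem}\label{t2}
For a solution of a symmetric hierarchy \eqref{HD}, there is a
superconformal change of variables with $\p_y=X_u$ and
$\p'_k=\p_k+X_{h_k}$. It makes
\begin{equation}\label{map}
A'=u^{-1/2}Au^{-1/2},\qquad J=u^{1/2}(Hu^{1/2})
\end{equation}
a solution of \eqref{LK}, \eqref{KdV}. Every local solution of
\eqref{LK}, \eqref{KdV} arises in this way. Its preimages are given by
$u=\psi^{-2}$, where $\psi$ is any invertible even solution of
\begin{equation}\label{psi}
(K\psi)=0,\qquad \psi_{t_k}=(P_k\psi).
\end{equation}
The general solution of \eqref{psi} depends on two even and two odd
constants.
\end{theorem}

First, we construct the new variables. Put $\delta_k=\p_k+X_{h_k}$, so
that $\delta_1=X_u$. By \eqref{sym} and \eqref{zc}, the vector field
$[\delta_j,\delta_k]$ belongs to $\cO(0)$, and so it vanishes. From
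\eqref{XD} and $X_u=Du\Db+\Db uD$ we get $[\delta_k,X_u]=X_w$ with
$w=(\delta_ku)-h_{k,x}u$. Hence $(\delta_ku)=h_{k,x}u$, and
Lemma~\ref{l2} applies with $v=u$.

Second, we make the gauge transformation $L'=u^{-1/2}Lu^{1/2}$. By
\eqref{scf}, $K=u^{1/2}Hu^{1/2}$ equals $H'+J$, and \eqref{LK} holds
with \eqref{map}. We have
$u^{-1/2}(\p_k+Y_{h_k})u^{1/2}=\delta_k$, so \eqref{sym} gives
\begin{equation}\label{conj}
u^{-1/2}(\p_k-B_k)u^{1/2}=\p'_k-P_k .
\end{equation}
This proves the first equation \eqref{KdV}. Next, multiply the identity
$H(\p_k-B_k)=(\p_k+B_k^*)H$ by $u^{1/2}$ on both sides. Using
\eqref{conj} and its adjoint, with $\p_k^*=-\p_k$, we obtain
\begin{equation}\label{int}
K(\p'_k-P_k)=(\p'_k+P_k^*)K ,
\end{equation}
which is the second equation \eqref{KdV}. Since $H$ and $B_k$
annihilate constants, $\psi=u^{-1/2}$ satisfies \eqref{psi}.

Third, we invert the construction. Take a solution of \eqref{LK},
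\eqref{KdV}. The argument that gave \eqref{zc} shows that the operators
$\p'_k-P_k$ commute. Put
\[
T_k=\p'_k-Y'_{g_k}=\p'_k-P_k+C_kK .
\]
By \eqref{int}, $[T_j,T_k]=EK$ with a differential operator $E$. The
left-hand side is a vector field plus a function. A nonzero $EK$ either
has order greater than $1$ or has a leading term $cH'$. Hence
$[T_j,T_k]=0$.

At $t=0$, the equation $(K\psi)=0$ expresses $(H'\psi)|$ through
$\psi|$. Applying $D'$, $\Db'$ and $H'$ to it gives regular linear
ordinary differential equations, of order one for $(D'\psi)|$ and
$(\Db'\psi)|$ and of order two for $\psi|$. This accounts for the four
constants, and $\psi$ can be chosen invertible. Extend it by the
compatible equations $(T_k\psi)=0$. Relations \eqref{PC} and
\eqref{int} give $KT_k=(\p'_k+Y_{g_k}'^*)K$. Therefore $(K\psi)$ stays
zero, and \eqref{psi} holds.

The vector fields $\psi^{-1}T_k\psi=\p'_k-X'_{g_k}$ commute and send
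$\psi^2$ to $-g_{k,y}\psi^2$. Apply Lemma~\ref{l2} in the primed
variables with $v=\psi^2$, and denote the resulting variables without
primes. Then \eqref{scf} gives $\psi K\psi=H+\psi(K\psi)=H$. The
operator $L=\psi^{-1}L'\psi$ is thus symmetric and has the form
\eqref{L} with $u=\psi^{-2}$. Finally,
\[
\psi^{-1}(\p'_k-P_k)\psi=\p_k-\psi^{-1}C_k\psi^{-1}H=\p_k-(M_k)_{\ge2},
\]
so $L$ satisfies \eqref{HD}. Here $h_k=ug_k$, and hence $X_u=\p_y$ and
$\p_k+X_{h_k}=\p'_k$. The first two steps therefore return the solution
we started from, and the theorem is proved.

Formula \eqref{map} preserves the forms (a) and (b) of $A$ in both
directions. For $L_2$ it gives $L'=H'+J$, and for $L_3$ it gives
$L'=\sigma(H'+J)$. These are the Lax operators of the $N=2$ KdV
equations with parameter values $4$ and $1$ \cite{LM,Pop}, in agreement
with \cite{TL,TPL}.

\section{Transforming the chiral hierarchies}\label{s5}

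Call an operator $p=\sum p_j\p^j$ with even coefficients scalar. For
$n\ge2$, the chiral reduction is the symmetric operator of type $1$
with
\begin{equation}\label{ch}
A=D\kappa\Db+(-1)^n\Db\kappa^*D,\qquad
\kappa=u^n\p^{n-2}+\kappa_{n-3}\p^{n-3}+\dots+\kappa_0 .
\end{equation}
It contains $n-1$ superfields. For $n=2$ we have $L\sigma=L_1$, so the
odd flows are those of $L_1$.

Let $\Pi=\frac12(1+\sigma)=D\Db\p^{-1}$. The operators $Q=\Pi Q\Pi$ are
exactly those of the form $Dp\Db$ with scalar $p$, as one sees by
moving $D$ to the left and $\Db$ to the right in \eqref{P}. The leading
term of $Dp\Db$ is $\Pi\p$ times that of $p$. Hence $p$ is unique, and
$Dp\Db$ is differential if and only if $p$ is. The splitting
$Dp_+\Db+Dp_-\Db$ separates a differential operator from an element of
$\cO(0)$. It is therefore invariant under \eqref{sc}.

The operator $L$ commutes with $\sigma$, so $\Lambda$ does too, and
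$\Sigma=\sigma$. By symmetry, $L$ is determined by
$\cL=\Pi L=D\kappa\p\Db$. Write $\Pi M_k=\cL^{k/n}=Dm_k\Db$ and
$c=m_k\p^{-1}$. Skew-adjointness gives
\[
M_kH^{-1}=Dc\Db+\Db c^*D,\qquad
(M_kH^{-1})_+=Dc_+\Db+\Db c_+^*D ,
\]
because the free terms $\pm\frac12c_{-1}$ produced by $c_-$ cancel.
With $C=(M_kH^{-1})_+$, the equation $A_{t_k}=CHA-AHC$ therefore
preserves \eqref{ch}. We also see that $h_k=c_{-1}$ is the free term of
$m_k$. The chiral HD hierarchy reads
\begin{equation}\label{cHD}
\cL_{t_k}=[D(m_k)_{\ge1}\Db,\cL],\qquad (m_k)_{\ge1}=(m_k)_+-h_k .
\end{equation}

We compare it with the $N=2$ super-$W_n$ hierarchy of \cite{DG},
\begin{equation}\label{W}
\begin{split}
&\cL=D'\ell\Db',\qquad \ell=\p_y^{n-1}+V_1\p_y^{n-2}+\dots+V_{n-1},\\
&\cL_{t_k}=[D'(m'_k)_+\Db',\cL],\qquad \cL^{k/n}=D'm'_k\Db' .
\end{split}
\end{equation}
For $n=2$, it contains the $N=2$ KdV equation with parameter value
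$-2$.

\begin{theorem}\label{t3}
The change of variables of Theorem~\ref{t2}, without the gauge factor,
carries \eqref{cHD} into \eqref{W}, and every local solution of
\eqref{W} arises in this way. In the bosonic limit, the transformation
of Theorem~\ref{t1} carries \eqref{cHD} into two decoupled scalar
Gelfand--Dickey hierarchies
\begin{equation}\label{GD}
\hat R_{i,t_k}=\bigl[(\hat R_i^{k/n})_+,\hat R_i\bigr],\qquad
\hat R_i=\p_y^n+O(\p_y^{n-2}),\qquad i=1,2,
\end{equation}
and every pair of local solutions of \eqref{GD} arises in this way.
\end{theorem}

First, $[X_{h_k},\cL]=[Dh_k\Db,\cL]$. Hence \eqref{cHD} is equivalent
to $[\p_k+X_{h_k},\cL]=[D(m_k)_+\Db,\cL]$. By the invariance of the
splitting, this is \eqref{W}.

Second, take a solution of \eqref{W} and put
$Q_k=D'(m'_k)_+\Db'$. Consider the linear equations
\begin{equation}\label{eig}
(D'f)=0,\qquad (\cL f)=0,\qquad f_{t_k}=(Q_kf).
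\end{equation}
The first two form a regular system of ordinary differential equations
of order $n$ for $f|$ and $(\Db'f)|$. The operators $\p'_k-Q_k$ commute
with $\cL$ and, as in \eqref{zc}, with each other. So \eqref{eig} is
solvable with arbitrary Cauchy data at a point. Since $n\ge2$, we can
choose an odd solution $f_1$ and an even solution $f_2$ with
$(\Db'f_1)=f_{2,y}=1$ and $(\Db'f_2)=0$ at that point. Define
\[
\xi=\frac{(\Db'f_2)}{(\Db'f_1)},\qquad D=(D'\xi)^{-1}D',\qquad
\Db=(\Db'f_1)^{-1}\Db' .
\]
This change has the form \eqref{sc}. In the coordinates
$(f_2,\xi,f_1)$ we have $D=\p_\xi$, $\Db=\p_{f_1}+\xi\p_{f_2}$ and
$\p=\p_{f_2}$.

Let $\p_k$ be the time derivatives in these coordinates. The
commutators of the vector field $\p'_k-\p_k$ with $D$ and $\Db$ are
multiples of $D$ and $\Db$, respectively. Among the fields
$\beta D+\bar\beta\Db$, only zero has this property. Therefore
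$\p'_k-\p_k=X_{h_k}$ for some $h_k$. By \eqref{eig} and
$(\p_kf_i)=0$, both $\cL$ and $Q_k-Dh_k\Db$ annihilate $f_1$ and $f_2$.

Each of these operators has the form $Dp\Db$, with $p$ scalar and
differential. If $p_0$ is the free term of $p$, the two conditions say
that $(Dp_0)=0$ and $(D(p_0\xi))=0$. Hence $p_0=0$. Consequently
$\cL=D\kappa\p\Db$, with $u=(D'\xi)(\Db'f_1)$, and
$Q_k-Dh_k\Db=D(m_k)_{\ge1}\Db$. This is a solution of \eqref{cHD}, and
the first step returns the given solution of \eqref{W}.

Third, we pass to the bosonic limit. For scalar $p$, put
$p^{(0)}=\sum p_j|\,\p^j$ and $p^{(1)}=\sum(\Db Dp_j)|\,\p^j$. The
Leibniz rule gives
\begin{equation}\label{blk}
(Dp\Db)^{\rm e}=\operatorname{diag}\bigl(\p p^{(0)},0\bigr),\qquad
(Dp\Db)^{\rm o}=\operatorname{diag}\bigl(p^{(0)}\p+p^{(1)},0\bigr).
\end{equation}
The $2(n-1)$ bosonic fields are thus the coefficients of
\[
R_1=\p\kappa^{(0)}\p,\qquad R_2=\kappa^{(0)}\p^2+\kappa^{(1)}\p .
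\]
The matrices $G$ of Theorem~\ref{t1} are diagonal, so the upper left
entries of \eqref{KP} are the equations \eqref{GD}.

Conversely, let $\hat R_1$ and $\hat R_2$ solve \eqref{GD}. Choose a
nonvanishing solution $w$ of the compatible adjoint problem
\[
(\hat R_1^*w)=0,\qquad
w_{t_k}=-\bigl((\hat R_1^{k/n})_+^*\,w\bigr),
\]
and put $S_i=w\hat R_iw^{-1}$. Then $(S_1^*1)=0$, and $S_1-S_2$ has
order at most $n-2$. So $S_1=\p_y\ell^{(0)}$ and
$S_2=\ell^{(0)}\p_y+\ell^{(1)}$ for a unique bosonic $\ell$ of the form
\eqref{W}. The flows of $S_i$ are generated by
$(S_i^{k/n})_++w_{t_k}/w$. By \eqref{blk}, the two nonzero entries of
the blocks of $Q_k$ are $(S_i^{k/n})_+-\gamma_k$, where the same
function $\gamma_k$ occurs for $i=1,2$. For $i=1$, the adjoints of both
generators annihilate $1$, whence $\gamma_k=-w_{t_k}/w$. Thus $\ell$
solves \eqref{W}.

Now apply the second step, with Cauchy data whose fermionic components
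vanish. It gives a bosonic solution of \eqref{cHD}. At $\theta_i=0$,
the change \eqref{sc} multiplies each entry of the columns of
Section~\ref{s3} by a function. Hence $R_i$ is conjugate to $\hat R_i$
by a function. Since the normalization in \eqref{GD} determines such a
conjugate uniquely, Theorem~\ref{t1} returns the given pair. The
theorem is proved.

For $n=2$, with $f$ and $g$ as in Section~\ref{s3}, we find
\[
R_1=\p_y^2+f\p_y,\qquad R_2=\p_y^2+\tfrac{\mathrm i}{2}g\p_y ,
\]
and therefore
\[
\hat R_1=\p_y^2-\tfrac12\bigl(f_y+\tfrac12f^2\bigr),\qquad
\hat R_2=\p_y^2+\tfrac12\bigl(-\tfrac{\mathrm i}{2}g_y+\tfrac18g^2\bigr).
\]
These are the two Miura transformations of \cite{Sak}.

For $n=3$, write $u$ in place of $u|$, and
\[
\p^{-1}R_1\p=u^3\p^3+r\p^2,\qquad R_2=u^3\p^3+s\p^2+z\p .
\]
Here $(m_2)_{\ge1}=u^2\p$. By \eqref{blk}, the $t_2$ flow of these two
operators is generated by $u^2\p^2$ and $u^2\p^2+q\p$, where
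$q=2(s-r)/(3u)$. Computing the commutators gives
\begin{equation}\label{ex}
\begin{split}
u_t&=-u^2u_{xx}+\tfrac23u^2\bigl(ru^{-2}\bigr)_x,\\
r_t&=u^2r_{xx}-u^3(u^2)_{xxx}-r(u^2)_{xx},\\
s_t&=u^2s_{xx}+2u^2z_x+qs_x-u^3(u^2)_{xxx}-3u^3q_{xx}\\
&\quad-s(u^2)_{xx}-2sq_x-z(u^2)_x,\\
z_t&=u^2z_{xx}+qz_x-u^3q_{xxx}-sq_{xx}-zq_x .
\end{split}
\end{equation}
The transformation $dy=u^{-1}dx+(u_x-\frac23ru^{-2})\,dt$, followed by
the normalization of $R_1$ and $R_2$, takes \eqref{ex} into two
decoupled Boussinesq systems.

\section{Conclusion}\label{s6}

The change of variable \eqref{dy} and two gauge transformations take
the bosonic limit of any hierarchy \eqref{HD} into two copies of
\eqref{KP}. The decoupling found in \cite{Sak} for $L_1$ is therefore a
general property of these hierarchies. It is less visible for $L_2$
only because one of the two copies is trivial there. With the fermions
kept, the transformation \eqref{map} takes every symmetric hierarchy
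into \eqref{KdV}, and the linear problem \eqref{psi} inverts it. The
chiral hierarchies correspond to \eqref{W} and their bosonic limits to
\eqref{GD}, with no restriction on the solutions of either.

All these statements are local. We have not described the image in
Theorem~\ref{t1} for a general $L$. Nor have we treated the fermionic
sector of non-symmetric operators such as $L_4$, for which the
vector field part of $N_k$ need not be a contact field.

\end{document}
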